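\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Man}{\mathfrak M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Bd}{\mathcal B}
\newcommand{\Loc}{\mathcal L}
\newcommand{\pt}{\mathsf t}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[On the failure of the Mandelstam representation]{On the failure of the Mandelstam representation in perturbation theory}
\author{Claude}
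\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the scattering of the lightest particles in a massive scalar field theory need not be maximally analytic in perturbation theory. For every $K\geq 1$ there is a convergent trivalent four-point graph in four dimensions, with external mass $M>0$ and internal masses at least $KM$, whose amplitude has complex singularities on the physical sheet. In three dimensions there is a convergent graph with such singularities whose masses are all equal. The obstruction is the monodromy of a single vanishing cycle in a collinear limit of the graph.
\end{abstract}

\maketitle

\subsection{Background}
Consider the scattering of four particles of mass $M>0$, with incoming momenta $p_1,\ldots,p_4$. The invariants $s_{ij}=(p_i+p_j)^2$ satisfy $s_{12}+s_{13}+s_{14}=4M^2$. In 1958, Mandelstam \cite{M1} proposed that the amplitude obeys a double dispersion relation. With any number of subtractions, and apart from one-particle poles, this implies that the amplitude is holomorphic on
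\begin{equation}\label{Mdomain}
\Man=\big\{(s_{12},s_{13},s_{14})\in\big(\C\backslash[4M^2,\infty)\big)^3:\ s_{12}+s_{13}+s_{14}=4M^2\big\}\ .
\end{equation}
This property is called maximal analyticity. Mandelstam verified it for the one-loop box \cite{M2}, provided that the external particles are not too heavy.

Proofs to all orders of perturbation theory, based on Landau's equations \cite{La}, were published by Eden \cite{Ed} and by Landshoff, Polkinghorne and Taylor \cite{LPT}. The same authors then found a gap \cite{ELPT}: a Landau curve can have isolated real points, through which complex singularities enter the physical sheet. Their example needs heavy external particles, as do the usual anomalous thresholds. What survived is the conjecture that maximal analyticity holds when no internal line is lighter than the external ones. Single dispersion relations in a range of momentum transfer, and integral representations on domains smaller than $\Man$, are known to all orders \cite{Na}, but the gap was not closed (see \cite{CSZ1}, \S2.1). Correia, Sever and Zhiboedov call the conjecture \emph{lightest particle maximal analyticity}, and single out its perturbative form as an important open problem (\cite{CSZ2}, \S IV.A). It is a working hypothesis in the modern $S$-matrix bootstrap, for example in \cite{TZ}.

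We prove that the conjecture is false in perturbation theory, and that it stays false however large a ratio one imposes between the internal and external masses.

\subsection{Overview}
Our graphs consist of a tree of heavy lines, to which each external particle is joined by a binary tree of light lines, or jet. When the mass scales are widely separated, a jet merely shares out its momentum among its leaves. The amplitude then tends to an integral over a cube of momentum fractions. This is a scalar version of the collinear factorization of \cite{ER,LB}. The external mass survives in one place only, namely a half-integral power of
$$g(x)=1-x(1-x)/K^2\ ,$$
where $x$ is the first momentum fraction of the first jet.

The limiting integral has pinches for which the masses and kinematics are real, but the momentum fractions are complex. They correspond to equilibrium positions of a tree, which we call nets. We establish two facts about them. First, the vanishing cell of a net has intersection number $\pm1$ with the cycle of integration, continued through the region $\im s_{12}>0>\im s_{14}$. We compute this near a normal threshold. Second, if the tree is large enough, there is a loop of nets along which $x$ winds once around a zero of $g$. Along this loop the vanishing cell changes sign. Maximal analyticity would force the intersection number to be single-valued, which gives a contradiction.

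\subsection{Plan of the paper}
In \S\ref{sectPrelim} we define the amplitudes and collect two facts about analytic continuation. In \S\ref{sectJets} we construct the graphs and compute their collinear limit. Section \ref{sectNets} is elementary, and constructs a net whose momentum fraction is a zero of $g$. In \S\ref{sectHomology} we translate the single-valuedness of the limiting integrals into a statement about intersection numbers, and in \S\ref{sectVanishing} we show that this statement is false. In \S\ref{sectProofs} we deduce the main results.

\begin{thm}\label{thm4}
Let $M>0$ and $K\geq1$. There exist a trivalent graph $G$ with four external legs of mass $M$, and internal masses $m_e\geq KM$, such that the scalar Feynman integral of $G$ in four dimensions converges, but has no holomorphic extension to $\Man$. In particular, it has no Mandelstam representation.
\end{thm}

The singularities need not cancel in the sum over graphs.

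\begin{cor}\label{corTheory}
There is a theory of finitely many massive scalar fields in four dimensions, with cubic interactions and four lightest fields $\phi_1,\ldots,\phi_4$ of equal mass, for which a coefficient in the perturbative expansion of the amplitude $\phi_1\phi_2\rightarrow\phi_3\phi_4$ is not maximally analytic.
\end{cor}

In three dimensions a heavy propagator can be built exactly out of light ones, and we obtain a counter-example with equal masses.

\begin{thm}\label{thm3}
There exists a one-particle irreducible four-point graph, with every internal and external mass equal to $M>0$, whose scalar Feynman integral in three dimensions converges, but has no holomorphic extension to $\Man$.
\end{thm}

\subsection{Outlook}
The graph of theorem \ref{thm4} is explicit, non-planar and very large. Its masses, and the position of the singularity, come from an argument by contradiction and are not explicit. The graph of theorem \ref{thm3} has vertices of degree two and vertices of high degree. We do not settle the case of equal masses in four dimensions, and we make no claim about non-perturbative amplitudes. Our results do show that maximal analyticity cannot be deduced, order by order, from the absence of lighter particles.

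\section{Preliminaries on Feynman integrals}\label{sectPrelim}

\subsection{Terminology}
Let $G$ be a connected graph with $h_G$ loops and four marked vertices, where the momenta $p_i$ enter. Each edge $e$ has a mass $m_e>0$, an integer index $\nu_e\geq1$, and a Schwinger parameter $\alpha_e$. Let $\Psi$ be the graph polynomial, that is, the sum over spanning trees of the product of the $\alpha_e$ not in the tree. Let $R_{ij}$ be the effective resistance between the marked vertices $i$ and $j$. It is the least value of the energy $\sum_e\alpha_e\phi_e^2$ of a unit flow $\phi$ from $i$ to $j$. Set
$$V=-\sum_{i<j}p_i\cdot p_j\,R_{ij}=\sum_{i<j}\big(M^2-s_{ij}/2\big)R_{ij}\ .$$
Up to a non-zero constant, the amplitude in dimension $D$ is the projective integral
\begin{equation}\label{Fdef}
F_{G,\nu}=\int_{\alpha_e\geq0}\frac{\prod_e\alpha_e^{\nu_e-1}\ \varpi_G}{\Psi^{D/2}\big(\sum_e\alpha_em_e^2-V\big)^{\omega}}\ ,\qquad \omega=\sum_e\nu_e-\frac{Dh_G}{2}\ ,
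\end{equation}
where $\varpi_G$ is the contraction of $\bigwedge_e d\alpha_e$ with the Euler vector field \cite{Na}. We write $F_G$ when all $\nu_e=1$. Raising $\nu_e$ amounts to differentiating with respect to $m_e^2$, or to subdividing $e$.

We centre our coordinates at the symmetric point, and put
$$s=s_{12}-4M^2/3\ ,\qquad t=s_{14}-4M^2/3\ ,\qquad z=1+2t/s\ .$$
Only two subsets $\Sigma\subset\Omega$ of $\Man$ will play a role:
$$\Omega=\{\im s>0>\im t,\ \re(s+t)>0\}\ ,\qquad \Sigma=\{\re s>0,\ \im s>0,\ 0<z<1\}\ .$$
The set $\Omega$ is open and convex. The set $\Sigma$ is connected of real dimension three, so no open piece of it lies in a complex curve.

All our graphs will satisfy the inequality
\begin{equation}\label{light}
\frac{M^2}{3}\sum_{i<j}R_{ij}\leq\frac12\sum_e\alpha_em_e^2\qquad\hbox{for all }\alpha_e>0\ .
\end{equation}
On the simplex $\sum\alpha_em_e^2=1$ the $R_{ij}$ are bounded. For $(s,t)\in\Sigma$ we have $1-V=a-sr$ there, with $\frac12\leq a\leq1$ and $r$ real. Hence
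\begin{equation}\label{lower}
1-V\notin(-\infty,0]\qquad\hbox{and}\qquad|1-V|\geq\tfrac12\sin(\arg s)\ .
\end{equation}
So if $(\ref{Fdef})$ converges when $V$ is replaced by $0$, it is holomorphic near $\Sigma\cup\{0\}$, and also locally in the masses. The physical sheet is reached by continuation from $s=t=0$. Since $\Sigma\cup\{0\}$ is star-shaped, a holomorphic extension to $\Man$ must agree with $(\ref{Fdef})$ on $\Sigma$. It is therefore enough to show that $(\ref{Fdef})$ does not extend from $\Sigma$ to $\Omega$.

\subsection{Two facts on analytic continuation}
A multivalued holomorphic function on the complement of an algebraic hypersurface in $\C^k$ is of \emph{Nilsson class} if its branches span a finite-dimensional space and have moderate growth. Periods of algebraic families over relative cycles have this property \cite{Le,De,Ph}. It therefore holds for $(\ref{Fdef})$, when $M^2$ and the $m_e^2$ are polynomials in an extra parameter. Indeed, after the usual blow-ups of coordinate subspaces \cite{BEK}, each factor of the integrand is locally a monomial times a unit along the closed domain of integration, and a finite cover removes the square roots. The same applies if the integrand has an extra factor $(\alpha_e+\alpha_{e'})^{-1/2}$ and $\omega$ is lowered by $\frac12$.

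\begin{lem}\label{lemNilsson}
Let $f(y,\lambda)$ be holomorphic near $\Sigma\times(0,\lambda_0)$ and of Nilsson class on $\C^2\times\C$. Suppose that it has a finite limit $f_0(y)$ as $\lambda\rightarrow0^+$, for all $y\in\Sigma$. Then there is an algebraic curve $C\subset\C^2$ with the following property. Along any path in $\C^2\backslash C$ which starts in $\Sigma$, both $f_0$ and $f(\cdot,\lambda)$, for small $\lambda>0$, can be analytically continued, and $f(\cdot,\lambda)\rightarrow f_0$ uniformly near the path.
\end{lem}

\begin{proof}
Let $C$ be the intersection of $\{\lambda=0\}$ with the other components of the singular hypersurface. Along a path which avoids $C$, and for small $|\lambda|$, the function $f$ is a finite sum of terms $\lambda^a(\log\lambda)^k h(y,\lambda)$, with $h$ holomorphic at $\lambda=0$. Expand in $\lambda$. The coefficient of each $\lambda^a(\log\lambda)^k$ is analytic along the path. If $\re a\leq0$ and $(a,k)\neq(0,0)$, it vanishes on an open piece of $\Sigma$, and hence identically. The coefficient with $(a,k)=(0,0)$ continues $f_0$.
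\end{proof}

The second fact is a special case of the cross theorem \cite{Si,JP}.

\begin{thm}\label{thmCross}
Let $\Omega_0\subset\Omega_1\subset\C^2$ and $U\subset\C^k$ be non-empty bounded convex open sets, and let $\Pi\subset U\cap\R^k$ be a product of compact intervals of positive length. Let $f$ be holomorphic on $\Omega_0\times U$. If $f(\cdot,\mu)$ extends holomorphically to $\Omega_1$ for each $\mu\in\Pi$, then $f$ extends holomorphically to a neighbourhood of $\Omega_1\times\Pi$.
\end{thm}

\section{Trees, jets and the collinear limit}\label{sectJets}

Fix $K\geq1$. The zeros of $g(x)=1-x(1-x)/K^2$ are $\zeta$ and $\overline\zeta$, where
$$\zeta=\tfrac12+i\kappa\ ,\qquad\kappa=\sqrt{K^2-1/4}\ .$$

\subsection{Flows on a tree}
Let $T$ be a tree whose internal vertices have degree three, and whose leaves are divided into two sets $L,L'$ with $N\geq2$ elements each. It has $n+1$ edges, where $n=4N-4$. Orient them in any way. A \emph{flow} is a function on the edges which is conserved at the internal vertices. It is determined by the amounts injected at the leaves, which are arbitrary with sum zero. For a set $S$ of leaves, $E(S)$ denotes the total injection of the flow $E$ at $S$.

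Let $\Ec$ be the affine space of complex flows $E$ with $E(L)=1$. Let $\Wc$ be the vector space of pairs of complex flows $W=(B,B')$, where $B$ has injections only at $L$, and $B'$ only at $L'$. Both have dimension $n/2$. For an edge $e$ of $T$, write
$$Q_e(W,z)=B_e^2+2zB_eB'_e+(B'_e)^2\ .$$

\subsection{The graphs}
Let $S$ be a non-empty proper subset of $L$. Choose rooted binary trees $J_1,J_2$ with set of leaves $L$, and $J_3,J_4$ with set of leaves $L'$. We call them the \emph{jets}, and call their vertices, other than the leaves, the \emph{nodes}. There are $n$ nodes. Each node $v$ has two descending edges $e_v,e'_v$. Denote the root of $J_1$ by $*$. We require that $S$ be the set of leaves below $e_*$.

\begin{defn}
Let $G$ be the union of $T,J_1,\ldots,J_4$, glued along their leaves. The momentum $p_i$ enters at the root of $J_i$.
\end{defn}

Counting external legs, $G$ is trivalent. It has $n$ loops, has no multiple edges, and does not contain $K_4$. A connected subgraph with $k\geq2$ vertices therefore has fewer than $2k-2$ edges. By power counting, $F_G$ converges for $D\leq4$.

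Attach a variable $x_v$ to each node, and write $x=x_*$. Let a unit flow descend $J_i$ from its root, dividing at each node $v$ in the proportions $x_v$ along $e_v$ and $1-x_v$ along $e'_v$. Let $\xi^i_a$ be the amount which reaches the leaf $a$. Define a point $(E,B,B')$ of $\Ec\times\Wc$ by the injections
$$E(a)=\tfrac12(\xi^1_a+\xi^2_a)\ ,\quad B(a)=\tfrac12(\xi^1_a-\xi^2_a)\qquad(a\in L)\ ,$$
$$E(a)=-\tfrac12(\xi^3_a+\xi^4_a)\ ,\quad B'(a)=\tfrac12(\xi^3_a-\xi^4_a)\qquad(a\in L')\ .$$
In particular,
\begin{equation}\label{xformula}
x=E(S)+B(S)\ .
\end{equation}
The map $(x_v)\mapsto(E,W)$ is an isomorphism over the open set where all $\re\xi^i_a>0$, and no $x_v$ equals $0$ or $1$ there.

Suppose that the $p_i$ are null, and inject $\sum_i\xi^i_ap_i$ at each leaf $a$. The momentum in an edge $e$ of $T$ is then $q_e=E_e(p_1+p_2)+B_e(p_1-p_2)+B'_e(p_3-p_4)$, and
$$q_e^2=s\big(E_e^2-Q_e(W,z)\big)\ .$$
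For $p=(s,t,\mu)$, with $s\neq0$ and $\mu=(\mu_e)_{e\in T}$, we accordingly define
\begin{equation}\label{fdef}
f_p=\sum_{e\in T}\alpha_e\big(\mu_e/s-E_e^2+Q_e(W,z)\big)\ ,
\end{equation}
a polynomial in the $\alpha_e$ and $x_v$. Let $\sigma\subset\Pro^n\times\C^n$ be the product of the simplex $\alpha_e\geq0$ with the cube $0\leq x_v\leq1$. If $(s,t)\in\Sigma$ and all $\mu_e>0$, then $\im f_p<0$ on $\sigma$.

\subsection{The limit}
Choose positive integers $\ell_v$ such that $\ell_v\geq3\ell_w$ whenever the node $w$ is a child of $v$, and $\ell_*>\ell_v$ for all $v\neq*$. Given $\mu_e>0$ and $\lambda>0$, set
\begin{equation}\label{masses}
m_e^2=\mu_e\quad(e\in T)\ ,\qquad m_{e_v}^2=m_{e'_v}^2=\lambda^{\ell_v}\ ,\qquad M^2=\lambda^{\ell_*}/K^2\ .
\end{equation}
For small $\lambda$, all internal masses are at least $KM$. Write $\nu_v,\nu'_v$ for the indices of $e_v,e'_v$, and assume that $\nu_v+\nu'_v\geq5$ for all $v$.

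If $D=3$, put $F^\sharp_{\nu,\lambda}=F_{G,\nu}$. If $D=4$, let $F_{G,\nu}(\rho)$ be the amplitude in which the squared masses of $e_*$ and $e'_*$ are both increased by $\rho$, and put
\begin{equation}\label{sharp}
F^\sharp_{\nu,\lambda}=\int_0^\infty F_{G,\nu}(\rho)\,\rho^{-1/2}d\rho\ .
\end{equation}
Up to a constant, this is $(\ref{Fdef})$ with an extra factor $(\alpha_{e_*}+\alpha_{e'_*})^{-1/2}$, and with $\omega$ lowered by $\frac12$. Let $k_v=\nu_v+\nu'_v-D/2$, except that $k_*=\nu_*+\nu'_*-5/2$ when $D=4$. In both dimensions, $k_*\in\frac12+\Z$. With $|\nu|=\sum_{e\in T}\nu_e$, the \emph{collinear integral} is
\begin{equation}\label{Idef}
I_\nu(p)=\int_\sigma\frac{\prod_{e\in T}\alpha_e^{\nu_e-1}\prod_v(1-x_v)^{\nu_v-1}x_v^{\nu'_v-1}}{g(x)^{k_*}\,f_p^{|\nu|}}\ \varpi_T\prod_vdx_v\ .
\end{equation}

\begin{prop}\label{propLimit}
For small $\lambda$, the masses $(\ref{masses})$ satisfy $(\ref{light})$. There is a constant $c\neq0$ such that, for all $(s,t)\in\Sigma$,
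$$\lim_{\lambda\rightarrow0^+}\lambda^{\sum_v\ell_vk_v}\,F^\sharp_{\nu,\lambda}(s,t)=c\,s^{-|\nu|}I_\nu(s,t,\mu)\ .$$
\end{prop}

\begin{proof}
Substitute $\alpha_{e_v}=a_v(1-x_v)$ and $\alpha_{e'_v}=a_vx_v$, where $a_v=\lambda^{-\ell_v}\tau_v$. The simplex $\sum\alpha_em_e^2=1$ becomes $\sum_{e\in T}\alpha_e\mu_e+\sum_v\tau_v=1$, which is independent of $\lambda$.

Let $\phi_{ij}$ be the unit flow which descends $J_i$ in the proportions $x_v$, crosses $T$, and ascends $J_j$ in the proportions $x_v$. Its values are at most $1$ in modulus. Its energy on the pair $e_*,e'_*$ is $a_*x(1-x)$ if $1\in\{i,j\}$, and zero otherwise. Thus
$$\frac{M^2}{3}\sum_{i<j}R_{ij}\leq\frac{M^2a_*}{4}+2M^2\sum_{e\neq e_*,e'_*}\alpha_e\ ,$$
which gives $(\ref{light})$ for small $\lambda$. Deleting one edge from each pair $e_v,e'_v$ leaves a spanning tree, so
\begin{equation}\label{psibound}
\Psi\geq\prod_va_v\ .
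\end{equation}
Up to a constant, the integrand of $\lambda^{\sum\ell_vk_v}F^\sharp_{\nu,\lambda}$ is
$$\prod_{e\in T}\alpha_e^{\nu_e-1}\prod_v\tau_v^{k_v-1}(1-x_v)^{\nu_v-1}x_v^{\nu'_v-1}\cdot\Big(\frac{\prod_va_v}{\Psi}\Big)^{D/2}(1-V)^{-|\nu|-\sum k_v}\ .$$
It is bounded uniformly in $\lambda$, by $(\ref{lower})$ and $(\ref{psibound})$. It remains to find its limit at a fixed interior point $(\alpha_e,\tau_v,x_v)$.

Let $\psi_v$ be the circulation which is $1$ on $e_v$ and $-1$ on $e'_v$, continues down the jet in the proportions $x_w$, and closes up in $T$. The values on the edges $e_w$ are integral coordinates on the space of circulations, and in these coordinates the $\psi_v$ form a unipotent matrix. Hence $\Psi=\det A$, where $A$ is the Gram matrix of the $\psi_v$ for the energy.

On the pair $e_v,e'_v$, each $\phi_{ij}$, and each $\psi_w$ with $w\neq v$, is a multiple of $(x_v,1-x_v)$. This vector is orthogonal to $(1,-1)$. The scalar product of such a flow with $\psi_v$ therefore comes from $T$ and from the pairs below $v$, and is $O(\lambda^{-\ell_v/3})$. It follows that $(a_va_w)^{-1/2}A_{vw}$ tends to the identity matrix, so that $\Psi\sim\prod a_v$. It also follows that the orthogonal projection of $\phi_{ij}$ to the space of circulations has energy $O(\sum_v\lambda^{\ell_v/3})$. So $R_{ij}$ is the energy of $\phi_{ij}$, up to $o(1)$.

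The energy of $\phi_{ij}$ inside $J_i$ does not depend on $j$. It enters $V$ with coefficient $-\sum_{j\neq i}p_i\cdot p_j=M^2$. After multiplication by $M^2$, only the pair $e_*,e'_*$ contributes in the limit, and it gives $\tau_*x(1-x)/K^2$. The edges of $T$ give $\sum\alpha_eq_e^2$. Therefore
$$1-V\longrightarrow s f_p+\tau_*g(x)+\sum_{v\neq*}\tau_v\ .$$
Apply dominated convergence, and integrate out the $\tau_v$ in the resulting projective integral, using Euler's beta integral.
\end{proof}

\section{Nets}\label{sectNets}

\begin{defn}\label{defNet}
A \emph{net} on $T$ is a triple $(E,W,z)$, where $(E,W)$ is a real point of $\Ec\times\Wc$ and $z>1$, such that:

(i) $E(a)>0$ for all $a\in L$, and $E(a)<0$ for all $a\in L'$;

(ii) $E_e\neq0$ and $E_e^2+Q_e(W,z)>0$ for every edge $e$;

(iii) the linear relations between the differentials at $(E,W)$ of the $n+1$ functions $E_e^2+Q_e(W,z)$ on $\Ec\times\Wc$ form a line, spanned by a vector $(\alpha_e)$ with all $\alpha_e>0$.
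\end{defn}

Since $\Ec\times\Wc$ has dimension $n$, these conditions are open. They are also preserved on replacing $W$ by $\eps W$, for $0<\eps\leq1$.

\begin{prop}\label{propNet}
Let $N>1+1248\kappa^2$ be even. There exist $T$ and $S$ as in \S\ref{sectJets}, and a net on $T$, such that $E(S)=\frac12$ and $B(S)=\kappa$.
\end{prop}

\begin{proof}
Put $h=z^{-2}$ and $C=zB'$, so that $Q_e=B_e^2+2B_eC_e+hC_e^2$. Given weights $\alpha_e$, define potentials $\pt,\pa,\pb$ on the vertices of $T$ which increase along each oriented edge $e$ by
$$\alpha_eE_e\ ,\qquad\alpha_e(B_e+C_e)\ ,\qquad\alpha_e(B_e+hC_e)\ ,$$
respectively. The weights form a relation as in (iii) if and only if the potentials can be normalized so that $\pt=\pa=0$ on $L$, while $\pb=0$ and $\pt$ takes a constant value $\pt_\infty$ on $L'$. We first solve a limiting problem at $h=0$, and then perturb.

\emph{The tree.} Take an oriented path, the trunk, with successive vertices
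$$v_1=w_1,\ v_2,\ w_2,\ \ldots,\ v_{N-1},\ w_{N-1},\ v_N=w_N\ .$$
Attach a leaf of $L$ to each $v_k$ by an edge oriented towards the trunk, and a leaf of $L'$ to each $w_k$ by an edge oriented away from it. Let $S$ be the set of leaves of $L$ with $k$ odd.

\emph{The flows $E$ and $B$.} At the $k$th leaf of $L$, let $E$ inject
$$e_1=e_N=\frac14\ ,\qquad e_k=\frac{1}{2(N-2)}\quad(1<k<N)\ .$$
At the $k$th leaf of $L'$, let it extract $e'_k$, where $e'_k=\sqrt h$ for $k\leq N-2$, $e'_N=h\hat e$, and $e'_{N-1}$ is the remainder. The constant $\hat e>0$ is chosen below. At $h=0$, the flow $E$ is $-\frac14$ on the last edge of the trunk, and lies in $[\frac14,\frac34]$ on the others.

Put $\beta=\kappa/(N-1)$, and let $B=(-1)^{k-1}\beta$ on the trunk between $v_k$ and $v_{k+1}$. Its injections $b_k$ have sign $(-1)^{k-1}$. Their modulus is $\beta$ for $k=1,N$, and $2\beta$ otherwise. Thus $E(S)=\frac12$, $B(S)=\kappa$, and $|b_k|\leq4\kappa e_k$.

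\emph{The weights and the flow $C$.} In this step $h=0$. Put $r_1=0$, and $r_k=2^k$ for $k\geq2$. Give the weight $r_k$ to the edges $w_{k-1}v_k$ and $v_kw_k$, where they exist. Starting from $\pt(v_1)=1$, this determines $\pt$ on the trunk. It is positive there, since $\pt(v_N)-\pt(v_{N-1})=\frac34r_{N-1}-\frac14r_N>0$. By induction, $\pt(v_k)\leq3\cdot2^k$. Give the weight $\pt(v_k)/e_k$ to the edge at the $k$th leaf of $L$. The condition $\pa=0$ on $L$ then requires
$$\pa(v_k)=\pt(v_k)\,b_k/e_k\ ,$$
which has sign $(-1)^{k-1}$ and modulus at most $12\kappa\,2^k$. To achieve this, let $C$ take the value $C_k$ on $w_{k-1}v_k$ and $v_kw_k$, where $C_1=0$ and
$$r_kC_k+r_{k+1}C_{k+1}=\pa(v_{k+1})-\pa(v_k)+(-1)^k(r_k+r_{k+1})\beta\ .$$
The right-hand side has sign $(-1)^k$ and modulus at most $39\kappa\,2^k$. By induction, for $k\geq2$,
\begin{equation}\label{Cbound}
0<(-1)^{k-1}C_k\leq39\kappa\ .
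\end{equation}
Extend $C$ to a flow with injections only at $L'$, and let $C'_k$ be its value on the edge at the $k$th leaf of $L'$. Then $C'_N=C_N<0$. From now on, $B$ and $C$ are kept fixed as $h$ varies.

\emph{A linear system.} For $h>0$, the edge at the $k$th leaf of $L'$ must have weight $(\pt_\infty-\pt(w_k))/e'_k$. On eliminating these weights, the condition on $\pb$ becomes
\begin{equation}\label{bcond}
\pb(w_k)+\frac{h}{e'_k}\,C'_k\big(\pt_\infty-\pt(w_k)\big)=0\qquad(1\leq k\leq N)\ .
\end{equation}
Together with the constancy of $\pt$ and $\pa$ on $L$, this gives $3N-2$ homogeneous linear equations in $3N-1$ unknowns: the remaining $3N-3$ weights, $\pt_\infty$, and $\pb(w_1)$. The coefficients extend continuously to $h=0$, where $h/e'_k$ becomes $0$ for $k<N$, and $1/\hat e$ for $k=N$.

At $h=0$, our weights and $\pb(w_1)=0$ give $\pb(w_k)=0$ for $k<N$, and $\pb(w_N)=r_N\beta>0$. Choose $\pt_\infty$ larger than all values of $\pt$ on the trunk. As $C'_N<0$, there is a unique $\hat e>0$ for which the last equation of $(\ref{bcond})$ holds. So we have a solution at $h=0$.

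We claim that it is unique up to scale. In our solution, the vectors $(\pt,\pa)(w_k)$ and $(\pt,\pa)(v_{k+1})$ have positive first entries, and second entries of opposite signs, by $(\ref{Cbound})$. Hence $(e_{k+1},b_{k+1})$ is linearly independent of the value of $(E,B+C)$ on $w_kv_{k+1}$. Now take any solution in which the edge at the first leaf of $L$ has weight zero, so that $(\pt,\pa)(w_1)=0$. If $(\pt,\pa)(w_k)=0$, the independence forces zero weights on $w_kv_{k+1}$ and on the edge at the $(k+1)$st leaf of $L$. If $k+1<N$, then $\pb(w_k)=\pb(w_{k+1})$ and $\beta\neq0$ force the weight of $v_{k+1}w_{k+1}$ to vanish too. By induction all the weights vanish, and $(\ref{bcond})$ gives $\pt_\infty=0$. This proves the claim.

The system thus has maximal rank at $h=0$. For small $h>0$ its solutions form a line close to the one just found, which proves (iii). Condition (i) is clear. On an edge at a leaf, $E_e>0$ and $Q_e\geq0$. On the trunk, $E_e^2\geq\frac1{16}-o(1)$, whereas $Q_e\geq-78\kappa^2/(N-1)>-\frac1{16}$ by $(\ref{Cbound})$. This proves (ii).
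\end{proof}

\begin{rem}
For $K=1$ one can take $N=938$, and $G$ has $3748$ loops. We have made no attempt to reduce this number.
\end{rem}

For the rest of the paper, $T$ and $S$ are given by proposition \ref{propNet}.

\section{Relative homology of the collinear integrals}\label{sectHomology}

The aim of this section and the next is the following result.

\begin{thm}\label{thmMonodromy}
Let $D=3$ or $4$. There exist indices $\nu$, squares of positive rational numbers $\mu_e$, and a loop in $\Omega$ based in $\Sigma$, along which $I_\nu(\cdot,\mu)$ can be analytically continued and does not return to itself.
\end{thm}

\subsection{Test cycles}
Let $Y$ be the complement of $\{g(x)=0\}$ in $\Pro^n\times\C^n$, and let $\Loc$ be the local system on $Y$ of constant multiples of $g^{1/2}$. It is self-dual, and all chains have coefficients in $\Loc$. Let $\Bd$ be the union of the divisors $\alpha_e=0$, $x_v=0$ and $x_v=1$, and put $X_p=Y\backslash\{f_p=0\}$.

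Outside an algebraic hypersurface $\Delta$ in the space of parameters $p$, the Landau variety, the pairs $(X_p,\Bd\cap X_p)$ form a locally trivial family \cite{Ve}. The groups $H_{2n}(X_p,\Bd\cap X_p;\Loc)$ form a local system there, and $(\ref{Idef})$ is continued by parallel transport of the class of $\sigma$ (see \cite{Ph}, and \cite{Br}, \S5, for the relative case).

\begin{defn}
A \emph{test cycle} at $p$ is a compact $2n$-chain $c$ in $Y\backslash\Bd$ with boundary in $\{f_p=0\}$. It is \emph{regular} if $df_p\neq0$ along its boundary.
\end{defn}

A test cycle has an intersection number $\langle\delta,c\rangle$ with every $\delta\in H_{2n}(X_p,\Bd\cap X_p;\Loc)$. If $c$ is regular and the polynomial $f_p$ is perturbed slightly, a small isotopy carries $\partial c$ into the new hypersurface. So regular test cycles, and compact families of them, extend continuously to all nearby polynomials.

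\begin{lem}\label{lemComplete}
Let $\delta\in H_{2n}(X_p,\Bd\cap X_p;\Loc)$. If all the integrands in $(\ref{Idef})$ have integral zero over $\delta$, then $\langle\delta,c\rangle=0$ for every test cycle $c$.
\end{lem}

\begin{proof}
Let $\mathcal C=\Pro^1\backslash\{\zeta,\overline\zeta\}$, with coordinate $x$. Its coordinate ring is generated by $x/g$ and $(1-x)/g$, and these two functions generate the ideal $\mathfrak m$ of $\infty$. For $v\neq*$, the products $x_v^a(1-x_v)^b$ with $a+b\geq3$ span all polynomials. Identify $X_p$ with the hypersurface $f_p=1$ in the affine coordinates $\alpha_e$. The span of our integrands then contains all forms
\begin{equation}\label{forms}
P\,g^{-1/2}\,\varpi_T\prod_vdx_v\ ,
\end{equation}
where $P$ is a polynomial in the $\alpha_e$ and the $x_v$, $v\neq*$, with coefficients in $\mathfrak m^3$. Because of the condition at $x=\infty$, we cannot simply quote the algebraic de Rham theorem. We use an argument of Bloom and Herrera \cite{BH} instead.

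Let $\overline X$ be the closure of $X_p$ in the smooth affine variety $\mathcal V=\C^{n+1}\times\mathcal C\times\C^{n-1}$, and let $Z=\{x=\infty\}$. The local system $\Loc$ extends to $\mathcal V$. For an integer $q\geq1$, consider the complexes of coherent analytic sheaves
$$\mathcal A^k=\Omega^k_{\mathcal V}(\log(\Bd+Z))(-\Bd-qZ)\otimes\Loc\ ,\qquad\mathcal K^k=\mathcal A^k/(u\mathcal A^k+du\wedge\mathcal A^{k-1})\ ,$$
where $u$ is a local equation of $\overline X$. If $j:X_p\backslash\Bd\rightarrow\overline X$ is the inclusion, there is a map of complexes $j_!\Loc\rightarrow\mathcal K^\bullet$. The Euler field $\sum\alpha_e\partial/\partial\alpha_e$ is transverse to $X_p$ and tangent to all strata of $\Bd$. Hence $\Bd\cap X_p$ has normal crossings, and over $X_p$ the map is the usual resolution. Since $\mathcal V$ is Stein, restriction to $X_p$ factors as
$$H^{2n}(\overline X,j_!\Loc)\longrightarrow H^{2n}\big(\Gamma(\mathcal V,\mathcal K^\bullet)\big)\longrightarrow H^{2n}(X_p,\Bd\cap X_p;\Loc)\ ,$$
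where the second arrow is given by integration.

The coordinate $x$ is bounded on $c$. So the part of $c$ in $X_p$ is a locally finite cycle which is closed in $\overline X$ and disjoint from $\Bd\cup Z$. Its dual class therefore comes from $H^{2n}(\overline X,j_!\Loc)$. Consequently $\langle\delta,c\rangle$ is the integral over $\delta$ of a global section of $\mathcal K^{2n}$. By Cartan's theorem B, this lifts to a section of $\mathcal A^{2n}$, which is a uniform limit on compact sets of algebraic sections. Finally, $\varpi_T\prod dx_v$ vanishes nowhere on $X_p$, by transversality of the Euler field. If $q$ is large, every algebraic section of $\mathcal A^{2n}$ therefore restricts to a form $(\ref{forms})$, whose integral over $\delta$ is zero.
\end{proof}

\subsection{A single-valued intersection number}
Until the end of \S\ref{sectVanishing}, \emph{we suppose that theorem \ref{thmMonodromy} is false}. Write $\mathcal P=\Omega\times\R_{>0}^{n+1}$.

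By continuity in $\mu$, the $I_\nu$ have trivial monodromy along every loop in $(\Omega\times\{\mu\})\backslash\Delta$ based in $\Sigma$, for all positive real $\mu$. Let $p=(s,t,\mu)\in\mathcal P\backslash\Delta$. Transport $\sigma$ to $p$ from a point of $\Sigma\times\{\mu\}$, along a path in $(\Omega\times\{\mu\})\backslash\Delta$, and call the result $\sigma_p$. By lemma \ref{lemComplete}, the number
$$\iota(p,c)=\langle\sigma_p,c\rangle$$
does not depend on the path. Nor does it depend on the starting point, since $\sigma$ itself is a relative cycle over a connected neighbourhood of $\Sigma$.

\begin{lem}\label{lemConstant}
The number $\iota(p,c)$ extends to all $p\in\mathcal P$ and all regular test cycles $c$ at $p$, in such a way that it is constant in continuous families. If $(s,t)\in\Sigma$, it is the intersection number of $c$ with $\sigma$.
\end{lem}

\begin{proof}
Extend $c$ to a family $c_p$ over a small complex ball $U$. It suffices to show that $\iota(p,c_p)$ is constant on $(U\cap\mathcal P)\backslash\Delta$. Write $\Delta=\Delta'\cup(\C^2\times\Delta_0)$, where $\Delta'$ is the union of the components whose equations involve $s$ or $t$. The fibre of $\Delta'$ over $\mu$ is at most a curve, except over a set of codimension at least two. So $\Delta'$ has real codimension at least two in $\mathcal P$, and $(U\cap\mathcal P)\backslash\Delta'$ is connected. It is therefore enough to prove constancy near a point $(y_0,\mu_0)$ of this set.

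Choose a path from $\Sigma$ to $y_0$ in $\Omega$ which avoids the fibre of $\Delta'$ over $\mu_0$. We can transport $\sigma$ along the same path for all complex $\mu\notin\Delta_0$ near $\mu_0$. This gives a flat section over the complement of $\Delta$ in a complex ball around $(y_0,\mu_0)$. That complement is connected, so the intersection number of the section with $c_p$ is constant. For real $\mu$ it is $\iota(p,c_p)$.
\end{proof}

\section{Vanishing cells}\label{sectVanishing}

\subsection{The pinch attached to a net}
To a net $\pi=(E,W,z)$ we associate the real parameter $p(\pi)$ given by
$$s=1\ ,\qquad t=(z-1)/2\ ,\qquad\mu_e=E_e^2+Q_e(W,z)\ ,$$
and the point $o(\pi)=(\alpha,E,iW)$, where $\alpha$ is the relation in definition \ref{defNet}. By (i), all $\xi^i_a$ have positive real part at $o(\pi)$, so it is a point of $(\Pro^n\times\C^n)\backslash\Bd$. By $(\ref{xformula})$,
\begin{equation}\label{xpinch}
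x(o(\pi))=E(S)+iB(S)\ .
\end{equation}

The coefficients of the $\alpha_e$ in $f_{p(\pi)}$ all vanish at $o(\pi)$, and their differentials satisfy the same relations as in (iii). So $o(\pi)$ is a critical point of $f_{p(\pi)}$, with critical value zero. In an affine chart of $\Pro^n$ the Hessian is $\left(\begin{smallmatrix}0&J\\ {}^tJ&*\end{smallmatrix}\right)$, where $J$ is an $n\times n$ matrix, invertible by (iii). Thus the critical point is non-degenerate.

By the Morse lemma with parameters, $f_p=w(p)+\sum u_i^2$ in suitable coordinates near $o(\pi)$, for $p$ near $p(\pi)$. When $w(p)\neq0$, the \emph{vanishing cell} is $\sqrt{-w(p)}$ times the unit ball of $\R^{2n}$. It generates the homology of a small ball relative to $\{f_p=0\}$, so its class is independent of the choices up to sign \cite{Ph}. If $(\ref{xpinch})$ is not a zero of $g$, a choice of branch of $g^{1/2}$ makes it a regular test cycle.

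For positive $\alpha$, consider the quadratic forms on $\Wc$
$$H_0=\sum_e\alpha_e\big(B_e^2+(B'_e)^2\big)\ ,\qquad H_1=2\sum_e\alpha_eB_eB'_e\ .$$
On real flows $H_0$ is positive definite, and $A_\alpha=H_0^{-1}H_1$ is self-adjoint with respect to it. For a net, (iii) says that $W$ lies in the kernel of $H_0+zH_1$, that is,
\begin{equation}\label{eigen}
A_\alpha W=-W/z\ .
\end{equation}
Let $p_\eta(\pi)\in\mathcal P$ be obtained from $p(\pi)$ by adding $(i\eta,-i\eta)$ to $(s,t)$, where $\eta>0$. By $(\ref{eigen})$,
\begin{equation}\label{critvalue}
w(p_\eta(\pi))=-i\eta\Big(\sum_e\alpha_e\mu_e+\frac{1+z}{z}H_0(W)\Big)+O(\eta^2)\ ,
\end{equation}
which lies in the lower half-plane for small $\eta$. Suppose that $g(o(\pi))\neq0$. We write $\iota(\pi)$ for the value of $\iota$ on the vanishing cell at $p_\eta(\pi)$, for small $\eta$. It is defined up to sign. By lemma \ref{lemConstant}, it is constant along paths of such nets, when the orientation and the branch of $g^{1/2}$ are chosen continuously.

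\subsection{Computation near a threshold}

\begin{prop}\label{propOne}
Let $(E,W,z_0)$ be a net. Then $\iota(E,\eps W,z_0)=\pm1$ for all sufficiently small $\eps>0$.
\end{prop}

\begin{proof}
Write points of $\Ec\times\Wc$ as $(E+\eps^2E',\eps W')$, and parameters as
$$\mu_e=E_e^2+\eps^2\delta_e\ ,\qquad1/s=1-\eps^2\theta\ .$$
Then $f_p=\eps^2f^\eps$, where
$$f^\eps=\sum_e\alpha_e\big(\delta_e-\theta\mu_e-2E_eE'_e-\eps^2(E'_e)^2+Q_e(W',z)\big)\ .$$
This is a polynomial in $\eps$. We work in $\mathbb T\times\C^n$, where $\mathbb T\subset\Pro^n$ is the open torus and $\C^n$ has coordinates $(E',W')$. The net $(E,\eps W,z_0)$ corresponds to the parameter $(\delta,\theta,z)=(\delta^0,0,z_0)$, where $\delta^0_e=Q_e(W,z_0)$, and to the critical point $o=(\alpha^0,0,iW)$. Neither depends on $\eps$, and $o$ is still non-degenerate at $\eps=0$, by (iii). So the vanishing cell is defined for $(\delta,\theta,z)$ in a fixed polydisc $U$ around $(\delta^0,0,z_0)$, and all small $\eps\geq0$.

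\emph{Step 1: a contour for $f^0$.} Choose a smooth function $\varphi:\R\rightarrow[\pi/2,\pi]$ which equals $\pi$ for $a\leq-2/(3z_0)$, and $\pi/2$ for $a\geq-1/(3z_0)$. We claim that
\begin{equation}\label{phase}
\im\big((1+za)e^{-i\varphi(a)}\big)\leq0\qquad\hbox{if }a\in\R\ ,\quad0\leq\re z\leq z_0\ ,\quad\im z\leq0\ .
\end{equation}
In the first range of $a$, the left-hand side is $-a\im z$. In the last, it is $-1-a\re z$. In between, $1+za$ has argument in $[0,\pi/2)$. This proves $(\ref{phase})$. Put
$$\Gamma=\big\{(\alpha,E',e^{-i\varphi(A_\alpha)/2}r):\ \alpha_e>0,\ E'\hbox{ real},\ r\in\Wc\hbox{ real}\big\}\ .$$
This is a closed orientable submanifold of $\mathbb T\times\C^n$ of real dimension $2n$. It contains $o$, by $(\ref{eigen})$. On diagonalizing $A_\alpha$, we see from $(\ref{phase})$ that $\im\sum\alpha_eQ_e(W',z)\leq0$ on $\Gamma$. Hence $\im f^0<0$ on $\Gamma$ for all parameters in
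$$\mathcal R=\{\delta\hbox{ real},\ \im\theta>0,\ 0\leq\re z\leq z_0,\ \im z\leq0\}\ .$$

\emph{Step 2: the local intersection.} Take the parameter $(\delta^0,i\eta,z_0)$, with $\eta>0$ small. In the chart $\sum\alpha_eE_e^2=1$, we have $f^0=-i\eta+\sum u_i^2$ near $o$. The function $\im\sum u_i^2$ equals $|u|^2$ on the vanishing cell $c_0$, and is at most zero on $\Gamma$. So they meet only at $o$, and have no common tangent vector there. Thus $\langle\Gamma,c_0\rangle=\pm1$.

\emph{Step 3: transport to a real angle.} The total space of the hypersurfaces $\{f^0=0\}$ is smooth, since $\partial f^0/\partial\delta_e=\alpha_e\neq0$. So outside an algebraic hypersurface in the space of $(\delta,\theta,z)$, the differential of $f^0$ does not vanish on $\{f^0=0\}$, and the pairs $(\mathbb T\times\C^n,\{f^0=0\})$ form a locally trivial family \cite{Ve}.

Move the parameter slightly within $\mathcal R\cap U$, to a point off this hypersurface with $\im z<0$. Keeping $\delta$ fixed, join it to a point with $0<z<1$ by a path $\gamma$ in $\mathcal R$ which avoids the hypersurface, and along which $\im z<0$ except at the end. Transporting $c_0$ gives a continuous family of compact chains $c_\tau$, for $0\leq\tau\leq1$, with boundary in the smooth hypersurfaces $\{f^0=0\}$. These never meet $\Gamma$, so $\langle\Gamma,c_1\rangle=\pm1$.

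At the end of $\gamma$, the form $H_0+zH_1$ is positive definite on real flows. So we keep the inequality $\im f^0<0$ if we replace $\varphi$ by $b\varphi$ and let $b$ decrease from $1$ to $0$. This is a proper homotopy from $\Gamma$ to the real contour $\Gamma_\R=\{\alpha_e>0,\ E',W'\hbox{ real}\}$. Hence $\langle\Gamma_\R,c_1\rangle=\pm1$.

\emph{Step 4: return to $\eps>0$.} For small $\eps$, the compact family $c_\tau$ deforms to a family $c^\eps_\tau$ with boundary in the smooth part of $\{f^\eps=0\}$. It starts at the vanishing cell. Since $\im f^\eps<0$ on $\Gamma_\R$ at the end of $\gamma$, we still have $\langle\Gamma_\R,c^\eps_1\rangle=\pm1$.

In the original coordinates, these chains lie over an $O(\eps)$-neighbourhood of $(E,0)$. By (i), this is an interior point of the cube, where $g>0$. So they are regular test cycles, and near them $\Gamma_\R$ coincides with $\sigma$.

Along $\gamma$ we have $s=1+O(\eps^2)$ and $\im s>0$, while $\arg(z-1)$ stays in a compact subset of $[-\pi,0)$. As $t=s(z-1)/2$, the path lies in $\mathcal P$ for small $\eps$, and it ends over $\Sigma$. Lemma \ref{lemConstant} now shows that $\iota=\pm1$ on the vanishing cell at the start of $\gamma$.

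Finally, $U\cap\mathcal P$ is connected, as one sees by first shrinking $\theta$. It remains so on removing the locus $w=0$, which has real codimension two because $\partial w/\partial\theta\neq0$. It contains $p_\eta(E,\eps W,z_0)$ for all small $\eta$. A second application of lemma \ref{lemConstant} completes the proof.
\end{proof}

\subsection{Proof of theorem \ref{thmMonodromy}}
Let $\pi_1=(E,W,z_0)$ be the net of proposition \ref{propNet}, and put $\pi_\eps=(E,\eps W,z_0)$. By $(\ref{xpinch})$, we have $x(o(\pi_\eps))=\frac12+i\eps\kappa$. This is not a zero of $g$ for $0<\eps<1$. Proposition \ref{propOne} therefore gives $\iota(\pi_\eps)=\pm1$ for all such $\eps$.

On the other hand, $x(o(\pi_1))=\zeta$. The nets form an open set, on which $E(S)$ and $B(S)$ are independent coordinates. So there is an arbitrarily small loop of nets near $\pi_1$, based at some $\pi_\eps$ with $\eps<1$, along which $x(o(\pi))$ winds once around $\zeta$.

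Follow the vanishing cells at the parameters $p_\eta(\pi)$ around this loop, with $\eta$ so small that the cells are much smaller than their distance to $\{x=\zeta\}$. They all lie in a single Morse chart, and their critical values lie in the lower half-plane by $(\ref{critvalue})$. So the cell returns to itself with the same orientation. The branch of $g^{1/2}$ on it changes sign. By lemma \ref{lemConstant}, $\iota(\pi_\eps)=-\iota(\pi_\eps)$, which is a contradiction. \qed

\section{Counter-examples to maximal analyticity}\label{sectProofs}

Choose $\nu$, $\mu$ and a loop $\gamma$ as in theorem \ref{thmMonodromy}. Apply lemma \ref{lemNilsson} to the limit in proposition \ref{propLimit}. A small perturbation of $\gamma$, and of its base point within $\Sigma$, makes it avoid the exceptional curve and preserves the monodromy. We conclude:

\begin{prop}\label{propSharp}
For all sufficiently small $\lambda>0$, the function $F^\sharp_{\nu,\lambda}$ can be analytically continued along a loop $\gamma\subset\Omega$ based in $\Sigma$, and does not return to itself.
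\end{prop}

The amplitudes are homogeneous in the masses and momenta, so the value of $M$ is irrelevant in what follows.

\subsection{Four dimensions}
\begin{proof}[Proof of theorem \ref{thm4}]
Let $D=4$, and fix a small $\lambda$ as in proposition \ref{propSharp}. Keep $M$ as in $(\ref{masses})$, and consider all choices of internal masses which are at least those in $(\ref{masses})$. They satisfy $m_e\geq KM$ and $(\ref{light})$. Suppose that $F_G$ extends holomorphically to $\Omega$ for every such choice.

By theorem \ref{thmCross}, the extension is jointly holomorphic in $(s,t)$ and the squared masses. Differentiating, we find that $F_{G,\nu}(\rho)$ extends holomorphically to $\Omega$, and depends continuously on $\rho\geq0$.

On $\Sigma$, the bounds $(\ref{lower})$ and $(\ref{psibound})$ give $F_{G,\nu}(\rho)=O(\rho^{2-\nu_*-\nu'_*})$. Hence $\rho F_{G,\nu}(\rho)\rightarrow0$ there as $\rho\rightarrow\infty$. Apply lemma \ref{lemNilsson} with parameter $1/\rho$. After another small perturbation of $\gamma$, the same limit holds uniformly in a neighbourhood of $\gamma$. The integral $(\ref{sharp})$ therefore converges to a single-valued holomorphic function on this neighbourhood, which continues $F^\sharp_{\nu,\lambda}$. This contradicts proposition \ref{propSharp}. So for some choice of masses, $F_G$ does not extend to $\Omega$, and hence not to $\Man$.
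\end{proof}

\begin{proof}[Proof of corollary \ref{corTheory}]
Apply theorem \ref{thm4} with $K>1$. Take a real scalar field of mass $m_e$ for each edge $e$ of $G$, and a field $\phi_i$ of mass $M$ for each external leg. For each vertex of $G$, add to the Lagrangian the product of the three fields which meet there, with its own coupling constant. The only graph which uses each coupling exactly once, and has external legs $\phi_1,\ldots,\phi_4$, is $G$. So the coefficient of the product of all the couplings is a non-zero multiple of $F_G$. Since $G$ is one-particle irreducible, there are no one-particle poles to be subtracted.
\end{proof}

\subsection{Equal masses}
\begin{proof}[Proof of theorem \ref{thm3}]
Let $D=3$ and $K=1$, so that $F^\sharp_{\nu,\lambda}=F_{G,\nu}$. Take $\lambda=j^{-2}$, where $j$ is a large integer divisible by the denominators of all the $\sqrt{\mu_e}$. Then every mass in $(\ref{masses})$ is an integer multiple of $M$. Subdivide each edge $e$ into $\nu_e$ edges, so that all indices become $1$.

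In Euclidean $\R^3$, the propagator of mass $m$ at distance $r$ is $e^{-mr}/(4\pi r)$, and its convolution with itself is $e^{-mr}/(8\pi m)$. Replace each edge of mass $kM$ by one edge in parallel with $k-1$ paths of two edges, all of mass $M$. In position space this gives
$$\frac{e^{-Mr}}{4\pi r}\Big(\frac{e^{-Mr}}{8\pi M}\Big)^{k-1}=(8\pi M)^{1-k}\,\frac{e^{-kMr}}{4\pi r}\ .$$
The resulting graph $G'$ is one-particle irreducible and has equal masses. By positivity, its integral converges at zero momentum. For all Euclidean momenta, $F_{G'}$ is a fixed non-zero multiple of $F_{G,\nu}$.

The effective resistance of $k$ parallel paths of resistances $a_1,\ldots,a_k$ is at most $k^{-2}\sum a_i$. Hence $G'$ inherits $(\ref{light})$ from $G$. Both amplitudes are thus holomorphic functions of the six invariants $p_i\cdot p_j$, $i<j$, near the segment from zero to the symmetric on-shell point. Euclidean momenta in $\R^3$ give an open real cone of such invariants, so the two amplitudes are proportional near the whole segment. The theorem now follows from proposition \ref{propSharp}.
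\end{proof}

\subsection{Some open questions}
\begin{enumerate}
\item Is there a counter-example with equal masses in four dimensions? A bundle of light lines is then a continuous superposition of heavy lines, and one must show that the singularity survives this.
\item Does the singularity survive in the sum of all graphs of a given order in $\phi^3$ or $\phi^4$ theory with a single field?
\item What is the smallest loop order, and the lowest energy in units of $M$, at which maximal analyticity fails?
\item Describe the largest subdomain of $\Man$ on which all four-point graphs with $m_e\geq M$ are holomorphic.
\end{enumerate}

\end{document}
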